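# Near-optimal bond-dimensions for one-site time evolution of Matrix Product States: Certified simulation of non-equilibrium open quantum dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bond-adaptive versions of the one-site Time-Dependent-Variational-Principle (1TDVP) let a Matrix Product State (MPS) grow with the entanglement it has to describe. They do not guarantee that an accurate result is obtained with bond-dimensions close to those the exact state needs. We give a one-site scheme with such a guarantee. If the exact state stays within $\varepsilon$ of an MPS of bond-dimension $r$, then $n$ steps with bond-dimension $16nr$ incur an error $O(\sqrt n\,\varepsilon)$. The constants do not depend on the number of sites, the Hamiltonian or the Schmidt spectrum, and nothing grows exponentially in time. Both powers of $n$ are optimal among compression rules that see only the state. Each run also returns a rigorous error bar. For the nearest-neighbour chains that describe open systems, $n$ can be taken proportional to the simulated time, whatever the accuracy and the chain length.

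## I. Introduction

A quantum system that is strongly coupled to thermal reservoirs becomes entangled with them, and its dynamics is then a many-body problem. Chain mappings [1,2] turn this problem into the evolution of a pure state on a line, for which 1TDVP [3] is a standard tool. Its local updates are cheap and conserve norm and energy, but they leave the bond-dimensions fixed.

Dunnett and Chin [4] removed this restriction. They enlarge each bond with the spare columns of a QR factorization until a local convergence measure saturates, and they leave open how those columns are best chosen. Later methods draw the new states from Krylov vectors [5], from the two-site projection error [6], or from basis-update and Galerkin steps [7,8]. None of these relates the bond-dimensions it uses, and the error it makes, to the bond-dimensions that the exact state requires.

The obstacle is feedback. On $N$ sites, the error of a truncation is at most $\sqrt{N-1}$ times the distance to the best MPS. That distance includes all earlier errors, so the usual estimate allows the error to multiply at every step.

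Rigorous results on this question are recent.

- Bachmayr, Dolbeault and Sachsenmaier [9] treat matrices, that is, a single bond. With time step $h$, their ranks are within a factor of order $h^{-3}$ of optimal, and their error bound grows exponentially in time. Ref. [10] extends the approach to hierarchical tensors, where thresholding perturbations accumulate along the tree.
- Dolbeault, Sachsenmaier and Zoccolan [11] obtain a factor of order $h^{-1}$ for general matrix differential equations, and show that a dependence on $h$ is needed. Their error bound is exponential in the product of time and a Lipschitz constant. For a many-body Hamiltonian that constant is extensive.
- Kim *et al.* [12] certify time-dependent DMRG to accuracy $\varepsilon$ at time $T$ with bond-dimension $e^{O(\tilde JT)}N^5/\varepsilon^4$, where $\tilde J$ bounds the coupling across a bond. This is a worst-case bound, which does not improve when the state is only weakly entangled.

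For a *single* compression, Cedillo Vayson de Pradenne and Cotler [13] have removed the factor $\sqrt{N-1}$. They shrink the Schmidt values during the sweep, in the manner of the Frequent Directions sketch [14]. With bond-dimension $r+\lceil r/\alpha\rceil$, their squared error is at most $1+\alpha$ times that of the best MPS of bond-dimension $r$. Combined with the triangle inequality, however, even this bound allows the error to double at each time step.

In this article we show that a sweep of this kind can be iterated stably, and we combine it with a one-site update. Suppose that the exact state $u(t)$ stays within $\varepsilon$ of an MPS of bond-dimension $r$. With bond-dimensions capped at $D\ge16nr$, the states $\psi_1,\dots,\psi_n$ that we compute satisfy

$$
\|\psi_k-u(t_k)\|\le\sqrt{14n}\,\varepsilon+\sqrt{20}\sum_{j=1}^n\xi_j . \tag{1}
$$

Here $\xi_j$ is the time-stepping error, which can be made as small as desired at fixed $n$. The sweep is due to Ref. [13] and the expansion follows Ref. [5]. The new results are the stability inequality, the resulting bounds on error and bond-dimensions, and their optimality.

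The article is organized as follows. Section II describes the expansion and the sweep, and proves the stability inequality. Section III derives the main bound and the matching lower bound, and treats energy conservation and work space. Section IV applies the results to a spin between two baths. All results are analytical.

## II. MPS, sub-space expansion and shrinkage

We consider $N$ sites of dimension $d$, joined by bonds $b=1,\dots,N-1$. For a vector $v$, let $\operatorname{rank}_b v$ be its Schmidt rank across bond $b$, and let $\|v\|_b$ be the sum of its Schmidt values there. Neither increases when a contraction acts on one side of the bond. If all Schmidt values of $a$ across $b$ are at most $s$, then

$$
|\langle a,v\rangle|\le s\|v\|_b\le s\sqrt{\operatorname{rank}_b v}\;\|v\| . \tag{2}
$$

The Hamiltonian $H$ is a matrix product operator (MPO) of bond-dimension $w$. We shift it so that the normalized initial state has zero energy, and let $\Omega\ge\|H\|$. The exact state is $u(t)=e^{-iHt}u(0)$, and we assume that $u(0)$ is an MPS within the cap $D$.

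### A. Expansion and one-site update

Given an MPS $\psi$ of bond-dimension at most $D$, arrange the tensors of $\psi,H\psi,\dots,H^p\psi$ as the blocks of one MPS. A QR sweep from the left gives left isometries of bond-dimension

$$
\tilde D\le D(1+w+\dots+w^p).
$$

This fixes the columns that Ref. [4] leaves arbitrary. Let $P$ project onto the states obtained from these isometries by varying the tensor on site $N$. The 1TDVP update of that site over a time $h$ is $z=e^{-ihPHP}\psi$, and it conserves norm and energy.

The range of $P$ contains $H^m\psi$ for $m\le p$, so $(PHP)^m\psi=H^m\psi$ for these $m$. The Taylor series of the projected and exact evolutions therefore agree to order $p$. Bounding both remainders gives the familiar Krylov estimate

$$
\|z-e^{-ihH}\psi\|\le\frac{2(h\Omega)^{p+1}}{(p+1)!}\|\psi\| . \tag{3}
$$

No other site needs to be updated.

### B. The shrinkage sweep

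The sweep has two parameters, a threshold $\tau\ge0$ and a cap $D\le\infty$. They play the roles of the precision and of $D_{lim}$ in Ref. [4].

Set $z^{(0)}=z$. For $b=1,\dots,N-1$, take the Schmidt decomposition of $z^{(b-1)}$ across $b$, with values $\sigma_1\ge\sigma_2\ge\dots$ and left vectors $|l_j\rangle$. Define

$$
\tau_b=\max(\tau,\sigma_{D+1}),\qquad
K_b=\sum_{j:\,\sigma_j>\tau_b}\sqrt{1-\tau_b^2/\sigma_j^2}\;|l_j\rangle\langle l_j|\otimes1 , \tag{4}
$$

and put $z^{(b)}=K_bz^{(b-1)}$. The number of terms in the sum is $D_b\le D$. The output is

$$
\mathcal Sz=K^\dagger Kz,\qquad K=K_{N-1}\cdots K_1 . \tag{5}
$$

In practice this is the ordinary SVD sweep of a right-canonical MPS, with one change. The diagonal matrix of square roots in Eq. (4) multiplies both the factor passed to the next site and the isometry left behind. Hence $\mathcal Sz$ is an MPS with bond-dimensions $D_b$.

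To analyse the sweep, put $F_b=(1-K_b^2)^{1/2}K_{b-1}\cdots K_1$. The sum below telescopes:

$$
G:=1-K^\dagger K=\sum_bF_b^\dagger F_b,\qquad 0\le G\le1 . \tag{6}
$$

We write $\|v\|_G^2=\langle v,Gv\rangle=\sum_b\|F_bv\|^2$. The *removed weight*

$$
W=\|z\|_G^2=\|z\|^2-\|z^{(N-1)}\|^2
$$

is known at the end of the sweep. Since $G^2\le G$, we have $\|z-\mathcal Sz\|\le\sqrt W$.

Each $F_b$ is a contraction acting to the left of bond $b$, and $F_bz$ has Schmidt values $\min(\sigma_j,\tau_b)$ across that bond. At least $D_b$ of these equal $\tau_b$, and at least $D+1$ do so if $\tau_b>\tau$. This gives the usual bookkeeping of Frequent Directions [13,14]:

$$
\tau^2\sum_bD_b\le W,\qquad \tau_b\le\tau+\frac{\|F_bz\|}{\sqrt{D+1}} . \tag{7}
$$

For time evolution we need the distance from $\mathcal Sz$ to a third vector $u$, the unknown exact state. Write

$$
\mathcal Sz-u=(1-G)(z-u)+G(-u).
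$$

In an eigenbasis of $G$, each component is a convex combination of the components of $z-u$ and $-u$. Convexity of the squared modulus gives

$$
\begin{aligned}
\|\mathcal Sz-u\|^2&\le\|z-u\|^2-\|z-u\|_G^2+\|u\|_G^2\\
&=\|z-u\|^2-W+2\operatorname{Re}\langle z,Gu\rangle .
\end{aligned}\tag{8}
$$

The negative term $-W$ is what prevents feedback. Related estimates for a single sparse vector or matrix appear in the analysis of iterative thresholding [15].

**Lemma 1 (stability).** *Let $u$ and $y$ be any vectors, with $\operatorname{rank}_by=r_b\le r$, and suppose that $\rho=r/(D+1)\le1/16$. Put $f=\|z-u\|$, $\varepsilon=\|u-y\|$ and $\nu^2=\tau^2\sum_br_b$. Then*

$$
\|\mathcal Sz-u\|^2+\tfrac14W\le(1+4\rho)f^2+2\nu f+7\varepsilon^2+6\nu^2 . \tag{9}
$$

*Proof.* Let $x=\sqrt W$ and $A=\nu+\sqrt\rho\,x$. Since $\operatorname{rank}_bF_by\le r_b$, Eqs. (2) and (7) and the Cauchy–Schwarz inequality give

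$$
|\langle z,Gy\rangle|\le\sum_b\tau_b\sqrt{r_b}\,\|F_by\|
\le\sum_b\big(\tau\sqrt{r_b}+\sqrt\rho\,\|F_bz\|\big)\|F_by\|\le A\|y\|_G .
$$

It follows that

$$
\|y\|_G^2=\langle z,Gy\rangle+\langle y-z,Gy\rangle\le(A+f+\varepsilon)\|y\|_G ,
$$

so $\|y\|_G\le A+f+\varepsilon$. Also $|\langle z,G(u-y)\rangle|\le x\varepsilon$. Inserting these bounds into Eq. (8),

$$
\|\mathcal Sz-u\|^2\le f^2-x^2+2A^2+2\nu(f+\varepsilon)+2x\big[\sqrt\rho\,(f+\varepsilon)+\varepsilon\big].
$$

Because $\sqrt\rho\le1/4$, we have

$$
2A^2\le4\nu^2+\tfrac14x^2,\qquad
2x\big[\sqrt\rho\,(f+\varepsilon)+\varepsilon\big]\le\tfrac12x^2+4\rho f^2+\tfrac{25}4\varepsilon^2 .
$$

Together with $2\nu\varepsilon\le\frac34\varepsilon^2+\frac43\nu^2$, these give Eq. (9). ∎

## III. One-site evolution with near-optimal bond-dimensions

The algorithm starts from $\psi_0=u(0)$. At step $k$ it expands and updates $\psi_{k-1}$ to obtain $z_k$, and sets $\psi_k=\mathcal Sz_k$. We denote the resulting bond-dimensions by $D_{b,k}$ and the removed weight by $W_k$. The state is normalized only for output.

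No two-site tensor is ever formed. A step costs $O\big(N(dw\tilde D^3+d^2w^2\tilde D^2)\big)$ operations and one local exponential.

### A. Bounds on the error and the bond-dimensions

The analysis uses only the accuracy of $z_k$. It therefore also covers other integrators, time-dependent Hamiltonians and circuits.

**Theorem 1.** *Let $u_k=U_ku_{k-1}$ with $U_k$ unitary. Let $\psi_0=u_0$ and $\psi_k=\mathcal Sz_k$, where $\|z_k-U_k\psi_{k-1}\|\le\xi_k$. Let $y_1,\dots,y_n$ be any vectors whose Schmidt ranks $r_{b,k}$ satisfy $16n\,r_{b,k}\le D+1$. Put $\varepsilon_k=\|u_k-y_k\|$, $\nu_k^2=\tau^2\sum_br_{b,k}$ and*

$$
\Lambda^2=14\sum_{k=1}^n\varepsilon_k^2+20\Big(\sum_{k=1}^n(\nu_k+\xi_k)\Big)^2 . \tag{10}
$$

*Then, for all $m\le n$:*

*(a) $\|\psi_m-u_m\|\le\Lambda$.*

*(b) $\tau^2\sum_{k,b}D_{b,k}\le4\Lambda^2$.*

*(c) The computable number $\eta=\sum_{k=1}^n(\sqrt{W_k}+\xi_k)$ satisfies $\|\psi_m-u_m\|\le\eta\le3\sqrt n\,\Lambda$. The first inequality holds for every $\tau$ and $D$.*

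*Proof.* Put $e_k=\|\psi_k-u_k\|$, $f_k=\|z_k-u_k\|$ and $f=\max_kf_k$. Unitarity gives $f_k\le e_{k-1}+\xi_k$. Treating $f_k\ge\xi_k$ and $f_k<\xi_k$ separately, we obtain

$$
f_k^2\le e_{k-1}^2+2\xi_kf .
$$

Lemma 1 applies with $4\rho\le1/(4n)$, and gives

$$
e_k^2+\tfrac14W_k\le f_k^2+\frac{f^2}{4n}+2\nu_kf+7\varepsilon_k^2+6\nu_k^2 .
$$

Let $B=\sum_k(\nu_k+\xi_k)$, and add these inequalities starting from $e_0=0$. Both $f_m^2$ and $e_m^2+\frac14\sum_{k\le m}W_k$ are then at most

$$
\tfrac14f^2+2Bf+7\sum_k\varepsilon_k^2+6B^2\le\tfrac12f^2+\tfrac12\Lambda^2 ,
$$

where we used $2Bf\le\frac14f^2+4B^2$. Choosing $m$ with $f_m=f$ shows that $f\le\Lambda$. Hence

$$
e_m^2+\tfrac14\sum_{k\le m}W_k\le\Lambda^2 .
$$

This proves (a), and with Eq. (7) it proves (b).

For (c), note that $e_k\le e_{k-1}+\xi_k+\sqrt{W_k}$, so $e_m\le\eta$. Finally, $\sum_k\sqrt{W_k}\le(n\sum_kW_k)^{1/2}\le2\sqrt n\,\Lambda$ and $\sum_k\xi_k\le\Lambda$. ∎

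The algorithm never sees the $y_k$, so the bounds hold for the best admissible choice. Setting $\tau=0$ gives Eq. (1).

Part (b) controls the inhomogeneous profile of the bonds. Suppose that $u(t)$ stays within $\varepsilon$ of an MPS with bond-dimensions $r_b$, and let $R=\sum_br_b$. Take $\tau=\varepsilon/\sqrt{nR}$ and $\sum_k\xi_k\le\sqrt n\,\varepsilon$. Then $\Lambda^2\le94n\varepsilon^2$, and

$$
\frac1n\sum_{k,b}D_{b,k}\le376\,n\sum_br_b . \tag{11}
$$

This holds even without a cap.

Part (c) replaces the comparison of several runs by an error bar from one run. That error bar is also guaranteed to become small. With $\tau=0$ and $\sum_k\xi_k\le\delta/(28\sqrt n)$, we have $\eta\le\delta$ as soon as $D\ge16nr$, where $r$ suffices to approximate the exact states to within $\delta/(24n)$.

For the update of Sec. II A we may take $n=\lceil\Omega T\rceil$ at any accuracy, since Eq. (3) then gives $\sum_k\xi_k\le2n/(p+1)!$. An order $p=O\big(\log(n/\varepsilon)/\log\log(n/\varepsilon)\big)$ makes this at most $\varepsilon$. For fixed $w$, the work space is then $\tilde D=D\,(n/\varepsilon)^{o(1)}$.

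### B. Optimality

For $\tau=\xi_k=0$ and any $D\ge16r$, iterating Lemma 1 gives

$$
e_n^2\le7\varepsilon^2\sum_{j=0}^{n-1}\Big(1+\frac{4r}{D+1}\Big)^j . \tag{12}
$$

Only the constants in this bound can be improved. Let $s_k$ be the trace distance between the normalized states $\psi_k$ and $u_k$, so that $s_k^2$ is the infidelity and $s_k\le e_k$.

**Theorem 2.** *Let $2\le r\le D$ and $\varepsilon^2\le1/2$, and take two sites of dimension $5D+1$ with $\psi_0=u_0=|00\rangle$. Consider any deterministic rule that chooses a non-zero $\psi_k$ of Schmidt rank at most $D$ from $z_1,\dots,z_k$ alone, where $z_k=U_k\psi_{k-1}$. There are unitaries $U_k$ such that every $u_k$ is within $\varepsilon$ of Schmidt rank $r$, and*

$$
\max_{k\le n}s_k^2\ge\min\Big\{\frac14,\ \frac{\varepsilon^2}2\sum_{j=0}^{n-1}\Big(1+\frac{r-1}{6D}\Big)^j\Big\}. \tag{13}
$$

*Proof.* Let $r'=r-1$ and $L=\lceil2D/r'\rceil$, so that $3\le L\le3D/r'$. Among the vectors $|jj\rangle$ with $j\ge1$, choose $L$ disjoint sets of size $r'$ and a further disjoint set of size $2D$. Call their normalized uniform superpositions $Y_1,\dots,Y_L$ and $Z$.

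Suppose that $s=s_{k-1}$ satisfies $s^2\le1/4$. Put $\beta^2=s^2/(1-1/L)$ and $\alpha^2=1-\beta^2-\varepsilon^2>0$, and define

$$
v_\omega=\alpha|00\rangle+\beta Y_\omega+\varepsilon Z,\qquad\mu=\frac1L\sum_{\omega=1}^Lv_\omega .
$$

Each $v_\omega$ is a unit vector within $\varepsilon$ of Schmidt rank $r$. Moreover $\langle\mu,v_\omega\rangle=\|\mu\|^2=1-s^2$, so the pair $(\mu,v_\omega)$ encloses the same angle as $(\psi_{k-1},u_{k-1})$. For every $\omega$ there is therefore a unitary that sends $\psi_{k-1}$ to $z_k=\|\psi_{k-1}\|\mu/\|\mu\|$, and $u_{k-1}$ to $v_\omega$ up to a phase.

Since $z_k$ does not depend on $\omega$, neither does the output of the rule. Let $c_{ij}$ be the coefficient matrix of the normalized output $c$. Deleting row and column $0$ leaves a matrix of rank at most $D$, whose trace norm bounds the sum of the moduli on its diagonal. Hence $\sum_{j\ge1}|c_{jj}|\le\sqrt{D(1-|c_{00}|^2)}$, and

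$$
\frac1L\sum_\omega|\langle v_\omega,c\rangle|\le\alpha|c_{00}|+\gamma\sqrt{1-|c_{00}|^2}\le\sqrt{\alpha^2+\gamma^2},
$$

where

$$
\gamma^2=D\max_{j\ge1}\mu_{jj}^2\le\frac{\beta^2}{2L}+\frac{\varepsilon^2}2 .
$$

Choose an $\omega$ whose overlap is at most the average. Then

$$
s_k^2\ge1-\alpha^2-\gamma^2\ge\Big(1+\frac1{2L}\Big)s_{k-1}^2+\frac{\varepsilon^2}2 .
$$

Iterating proves Eq. (13). If the infidelity exceeds $1/4$ at some step, we take the remaining unitaries to be the identity. ∎

For small $\varepsilon$, no such rule can thus guarantee an error below order $\sqrt n\,\varepsilon$, and attaining that order requires $D$ to be at least of order $nr$.

Ordinary truncation does not attain this trade-off. Take $u=\alpha|00\rangle+\beta Y_1$ and $z=\alpha|00\rangle+\beta X$, with $\alpha^2+\beta^2=1$. Here $X$ is the normalized uniform superposition of $D-1+r'$ vectors $|jj\rangle$ that include those of $Y_1$. Put $\kappa^2=r'/(D-1+r')$.

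After an arbitrarily small perturbation to break the tie, truncation discards exactly the support of $Y_1$. The normalized overlap with $u$ changes from $1-\beta^2(1-\kappa)$ to $\alpha^2/\sqrt{1-\beta^2\kappa^2}$. As $\beta\to0$, the infidelity is multiplied by $(2-\kappa^2)/(2-2\kappa)\ge1+\kappa$. This can be repeated as in the proof above, so bounded amplification with ordinary truncation requires $D$ of order at least $n^2r$.

### C. Energy conservation

Compression changes the energy. We restore it in the reported state by the classical projection method [16], without feeding the result back into the evolution. Ghadimi *et al.* [17] apply this method to the centre tensor, which preserves the bond-dimensions but does not always have a solution. Allowing the bonds to grow by a factor $w+1$ gives an explicit guarantee.

**Proposition 1.** *Let $u$ be the exact state, let $\Delta=\|Hu\|>0$ be its energy spread, and suppose that $e=\|\psi-u\|\le\Delta/(4\Omega)$. Put $a_j=\langle\psi,H^j\psi\rangle$ and*

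$$
v=(1-\lambda H)\psi,\qquad\lambda=\frac{a_1}{a_2+\sqrt{a_2^2-a_1a_3}} .
$$

*Then $v/\|v\|$ has the exact norm and energy, and its trace distance from $u$ is at most $\sqrt2\,e$.*

*Proof.* Write $\phi=\psi-u$. We have $|a_1|\le2\Delta e+\Omega e^2$ and $a_2\ge(\Delta-\Omega e)^2$, so $\Omega|a_1|\le\frac9{16}\Delta^2\le a_2$. Also $|a_3|\le\Omega a_2$. Hence $\lambda$ is real and $|\lambda|\Omega\le1$. By construction,

$$
\langle v,Hv\rangle=a_1-2\lambda a_2+\lambda^2a_3=0 .
$$

The identity $\langle u,Hu\rangle=0$ can be written as $2\operatorname{Re}\langle H\psi,\phi\rangle=a_1+\langle\phi,H\phi\rangle$. Using both relations,

$$
\|v-u\|^2=e^2-\lambda\langle\phi,H\phi\rangle-\lambda^2(a_2-\lambda a_3)\le2e^2 .
$$

In particular $v\ne0$. ∎

### D. Reducing the work space

The expansion of Sec. II A is temporarily larger than the stored state by a factor of order $w^p$, which grows slowly with the accuracy. This growth can be removed by compressing inside the step.

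Fix an integer $q\ge2$. In place of the one-site exponential, compute $z_k=\chi_0$ by Horner's rule,

$$
\chi_p=\psi_{k-1},\qquad\chi_{j-1}=\psi_{k-1}-\frac{ih}jH\chi_j , \tag{14}
$$

and apply $\mathcal S$ to $\chi_{j-1}$ whenever $j>q$.

**Proposition 2.** *Let $u(t)$ be within $\varepsilon\le1/2$ of an MPS of bond-dimension $r$ for all $t\le T$. Choose $n$ so that $\theta=\Omega T/n\le1/4$ and $n\theta^q/q!\le1/50$. Set $h=T/n$, $p=q+\lceil\log_2(1/\varepsilon)\rceil$, $\tau=0$ and $D=16r\max(n,p)$. Then $\|\psi_k-u(t_k)\|\le9\sqrt n\,\varepsilon$ for all $k$. For $\Omega T\ge1$ and the smallest such $n$, every MPS formed has bond-dimension*

$$
O\Big(w^q\,r\,\big[(\Omega T)^{q/(q-1)}+\log(1/\varepsilon)\big]\Big). \tag{15}
$$

*Proof.* Define $\Phi_0=e^{-ihH}$ and, for $j\ge1$,

$$
\Phi_j=\int_0^1j(1-s)^{j-1}e^{-ishH}\,ds .
$$

Then $\|\Phi_j\|\le1$, and integration by parts gives $\Phi_{j-1}=1-(ih/j)H\Phi_j$.

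Write $u=u(t_{k-1})$ and $e=e_{k-1}$. For $j\ge1$, the vector $\Phi_ju$ is an average of exact states. Gauss quadrature with $p$ nodes replaces it by a convex combination of $p$ exact states, with error at most $2\theta^{2p}/(2p)!\le\varepsilon$. So $\Phi_ju$ is within $2\varepsilon$ of an MPS of bond-dimension $pr$.

Put $g_j=\|\chi_j-\Phi_ju\|$, so that $g_p\le e+1$. For $j>q$, Lemma 1 gives

$$
g_{j-1}\le2(e+g_j/4)+6\varepsilon .
$$

Hence $g_q\le4e+12\varepsilon+2^{q-p}\le4e+13\varepsilon$. The last $q$ stages are not compressed, so

$$
\|\chi_0-\Phi_0\psi_{k-1}\|\le\frac{\theta^q}{q!}\|\chi_q-\Phi_q\psi_{k-1}\|\le\frac{5e+13\varepsilon}{50n} .
$$

With $e_*=\max_ke_k$, Theorem 1 now gives

$$
e_*\le\sqrt{14n}\,\varepsilon+\sqrt{20}\,(0.1e_*+0.26\varepsilon),
$$

and thus $e_*\le9\sqrt n\,\varepsilon$. The largest MPS formed has bond-dimension at most $D(1+w+\dots+w^q)$, and $n=O\big((\Omega T)^{q/(q-1)}\big)$. ∎

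## IV. Guarantees for two-temperature open systems

We return to the model of Ref. [4], a two-level system coupled to a hot and a cold bosonic bath. The mappings of Refs. [1,2] represent each bath by a chain in its vacuum state. After truncating the chains, and each oscillator to $d$ levels, we have a nearest-neighbour Hamiltonian whose terms are bounded by some $J$ that is independent of $N$. These two truncations are a separate source of error, studied in Ref. [18]. Our bounds refer to the truncated model.

For such a chain, the number of compressions need not grow with $\Omega$. We use a result of Kuwahara, Alhambra and Anshu [19]. For fixed $d$ and $Jh\le1$, one can construct an MPO within $\xi$ of $e^{-ihH}$ in operator norm, with bond-dimension $\exp\tilde O\big(\sqrt{\log(N/\xi)}\big)$. The construction takes $N$ times a quantity of the same form.

Apply this MPO as the step, with $n=\lceil JT\rceil$, $\tau=0$ and $\xi=\varepsilon/(3n)$, where $\varepsilon\le1$. The norms stay below $(1+\xi)^n<3$, so $\sum_k\xi_k\le\varepsilon$. If the exact state stays within $\varepsilon$ of bond-dimension $r$, Theorem 1 gives

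$$
D=16\lceil JT\rceil\,r\quad\Longrightarrow\quad\|\psi_k-u(t_k)\|\le6\sqrt{\lceil JT\rceil}\;\varepsilon . \tag{16}
$$

The running time is $Nn^4r^3(Nn/\varepsilon)^{o(1)}$. Neither the stored bond-dimension nor the error depends on the chain length, except through $r$.

An observable $O$, evaluated in the normalized state, is in error by at most $2\|O\|\eta$. This gives an error bar $2\eta$ for the spin polarization. For the heat-flux operators $\sigma_y\otimes(A_0+A_0^\dagger)$ of Ref. [4], it gives $4\sqrt{d-1}\,\eta$.

### A. A priori estimates from entanglement growth

The same method gives a bound that makes no assumption on $r$. Let $S_b(t)=2\ln\|u(t)\|_b$ be the Rényi entropy of order $1/2$ across bond $b$.

**Proposition 3.** *For $\tau=0$ and any $D$,*

$$
\|\psi_n-u(t_n)\|\le\sum_k\xi_k+\Big(\frac1{D+1}\sum_{k,b}e^{S_b(t_k)}\Big)^{1/2}. \tag{17}
$$

*Proof.* By Eqs. (2) and (7), $|\langle F_bz,F_bu\rangle|\le\|F_bz\|\,\|u\|_b/\sqrt{D+1}$. Insert this into Eq. (8) and use $2ac-a^2\le c^2$ on each bond. This gives

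$$
e_k^2\le(e_{k-1}+\xi_k)^2+\frac1{D+1}\sum_be^{S_b(t_k)} ,
$$

and Eq. (17) follows by induction. ∎

Suppose that the interaction across each bond is $\sum_jA_j\otimes B_j$ with $\sum_j\|A_j\|\|B_j\|\le\tilde J$. For a product initial state, Duhamel's formula gives

$$
\|u(t)\|_b\le1+\tilde J\int_0^t\|u(s)\|_b\,ds .
$$

Hence $e^{S_b(t)}\le e^{2\tilde Jt}$, a growth bound of the type established in Ref. [12]. An error $\varepsilon$ is therefore reached with $D\ge4nNe^{2\tilde JT}/\varepsilon^2$, provided that $\sum_k\xi_k\le\varepsilon/2$. With $\Omega=O(N)$, and showing only the dependence on $N$ and $\varepsilon$, we obtain:

| Step | Steps $n$ | Stored bond-dimension | Work-space factor |
|---|---|---|---|
| Sec. II A, $p=1$ | $N^2/\varepsilon$ | $N^3/\varepsilon^3$ | $w+1$ |
| Sec. II A, high order | $N$ | $N^2/\varepsilon^2$ | $(N/\varepsilon)^{o(1)}$ for fixed $w$ |
| Nearest-neighbour MPO | $1$ | $N/\varepsilon^2$ | $(N/\varepsilon)^{o(1)}$ |

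Each row improves on the bond-dimension $N^5/\varepsilon^4$ of Ref. [12]. The first two rows allow long-range interactions.

Lemma 1, Theorem 1 and Proposition 3 also hold, with the same constants, for the tree networks used to describe several environments. One sweeps the bonds from the leaves to the root. Every earlier $K_{b'}$ then acts entirely on one side of the current bond $b$. So $F_b$ is a product of contractions across $b$, which is the only property of the geometry that the proofs use.

The results have three limitations. The constants are worst-case values, and we have not compared running times with Refs. [4–8]. The expanded MPS is larger than in Refs. [4,6], and exact energy conservation holds for the reported states rather than the stored ones. Finally, Theorem 2 concerns arbitrary unitaries and rules that see only the state. It remains open whether a compression that uses the structure of a local Hamiltonian can avoid the factor $JT$ in Eq. (16).
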